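# Étale fundamental groups of affinoid $p$-adic curves are free factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi showed that the geometric étale fundamental group of a smooth $p$-adic affinoid curve is a *semi-direct factor* of the free profinite group obtained by allowing arbitrary ramification on the rest of a compactification. We show that it is a *free factor*, with a free complement. This holds in every characteristic, and for any finite family of disjoint connected proper closed subsets of a Berkovich curve. In mixed characteristic, a set of auxiliary branch points suffices for all affinoids if and only if it is dense.

**Contents**

- §0. Introduction/Main Results
- §1. Background on finite and profinite groups
- §2. Liftings of covers over annuli
- §3. Geometric fundamental groups of affinoid curves as free factors

## §0. Introduction/Main Results

Remove some disjoint discs from a compact Riemann surface. The fundamental group of what remains is a free factor of the fundamental group of the surface punctured at finitely many points of these discs, at least one in each. We prove a non-archimedean counterpart of this fact for the full étale fundamental group, wild covers included.

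Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value. Let $X_K$ be a smooth, proper and geometrically connected $K$-curve, $\mathcal U\subset X_K$ a geometrically connected affinoid domain, and $S\subset\mathcal U$ a finite set of points. Restriction of covers gives a homomorphism
$$\iota:\pi_1(\mathcal U\setminus S)^{\rm geo}\longrightarrow\varprojlim_T\pi_1(X_K\setminus(T\cup S))^{\rm geo},$$
where $T$ runs over the finite sets of closed points outside $\mathcal U$.

Suppose that $K$ is discretely valued of mixed characteristic with algebraically closed residue field, and that $X_K\setminus\mathcal U$ is a disjoint union of open discs. Theorem A of [Saïdi] then says that $\iota$ has a left inverse, that is, $\iota$ makes its source a *semi-direct factor* of its target. That theorem gives a free product decomposition only for the maximal pro-$\ell$ quotients. We obtain one for the groups themselves, without these assumptions (cf. Corollary 3.3). We write $\star$ for the free product of profinite groups.

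**Theorem A.** *With no restriction on the characteristic, the residue field or the value group of $K$, there is a free profinite closed subgroup $F$ of rank $|K|$ such that $\iota$ induces an isomorphism*
$$\pi_1(\mathcal U\setminus S)^{\rm geo}\star F\ \xrightarrow{\ \sim\ }\ \varprojlim_T\pi_1(X_K\setminus(T\cup S))^{\rm geo}.$$

Killing $F$ gives Saïdi's left inverse, and passing to maximal pro-$\ell$ quotients gives his pro-$\ell$ decompositions.

Theorem A is a special case of the next result (cf. Theorem 3.2). Let $\Omega$ be an algebraically closed field with a non-trivial non-archimedean absolute value, for instance $\overline K$. Let $X$ be a smooth proper connected $\Omega$-curve, and $X^{\rm an}$ its Berkovich space over the completion of $\Omega$. We say that $\Sigma\subset X(\Omega)$ *surrounds* a closed set $Z\subset X^{\rm an}$ if $\Sigma\cap Z=\emptyset$ and $Z\cup\overline\Sigma$ is a neighbourhood of $Z$. The fundamental groups below are defined in 2.1.

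**Theorem B.** *Let $Z\neq X^{\rm an}$ be the disjoint union of non-empty connected closed subsets $Z_1,\dots,Z_n$, $n\geq1$. Let $S\subset Z\cap X(\Omega)$, and let $\Sigma$ surround $Z$. Assume that $|S|\le|\Sigma|$, and that $|\Sigma|=|\Omega|$ if $\operatorname{char}\Omega>0$. Then, for suitable base points, the natural homomorphisms extend to an isomorphism*
$$\pi_1(Z_1\setminus S)\star\cdots\star\pi_1(Z_n\setminus S)\star F\ \xrightarrow{\ \sim\ }\ \pi_1(X\setminus(S\cup\Sigma)),$$
*where $F$ is free profinite of rank $|\Sigma|$.*

Taking the $Z_i$ to be points, we find that the decomposition groups of finitely many Berkovich points are simultaneously free factors of the absolute Galois group of $\Omega(X)$ (cf. Corollary 3.4).

Remark 3.8(ii) of [Saïdi] observes that a finite set $\Sigma$ is too small in mixed characteristic. We determine exactly which sets are large enough for all affinoids (cf. Corollary 3.6).

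**Theorem C.** *Assume that $\Omega$ has characteristic $0$ and residue characteristic $p>0$. For $\Lambda\subset X(\Omega)$, consider the homomorphisms*
$$\pi_1(U\setminus S)\to\pi_1\big(X\setminus(S\cup(\Lambda\setminus U))\big),$$
*where $U\subset X^{\rm an}$ is a connected affinoid domain and $S\subset U\cap X(\Omega)$ is finite. The following are equivalent.*

1. *$\Lambda$ is dense in $X(\Omega)$.*
2. *Each of these homomorphisms makes its source a free factor of its target.*
3. *Each of them has a left inverse.*
4. *Each of them has a left inverse on maximal pro-$p$ quotients.*

In equal characteristic $p$, a suitable finite set $\Sigma$ does give a semi-direct factor ([Saïdi], Theorem 3.3). We show that a finite set never gives a free factor (cf. Proposition 3.7).

To construct a left inverse of $\iota$, one extends Galois covers from $\mathcal U$ to $X$. Here one can use the solvability of the monodromy at the boundary of $\mathcal U$. A free factor requires more: we must extend a $G$-cover when its quotient by a normal subgroup $N$ is *already prescribed on all of $X$*. The prescribed cover may have arbitrary monodromy outside $\mathcal U$, and the case of non-solvable $N$ does not follow formally from the abelian case (cf. Remark 1.5). We therefore start from any global solution, and interpolate between it and the local solution inside a thin annulus. The interpolation runs along a chain of solvable subgroups of $G$.

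The chain is constructed in §1, which also contains a criterion for free products. The interpolation is carried out in §2. In §3 we prove the theorems above.

The closest earlier works are [Saïdi] and its predecessor [Garuti], which treats annuli of thickness zero. Patching along annuli with solvable monodromy comes from these papers and from [Raynaud]. For the inertia group at a point of the line in characteristic $p$, a left inverse is provided by the Katz–Gabber theorem [Katz]. The freeness of the absolute Galois group of $\Omega(X)$ is due to [Douady], [Harbater] and [Pop]. Like the last two, we count solutions of embedding problems. Local conditions at closed points have been treated for $p$-group kernels in characteristic $p$ in [Harbater1], and in characteristic $0$, in the form of weak approximation, in [Colliot-Thélène–Gille].

**Notations.** The field $\Omega$ and the curve $X$ are as above. We write $C$ for the completion of $\Omega$, $p\ge0$ for its residue characteristic, and $E=\Omega(X)$. A point of $X^{\rm an}$ is *rigid* if it lies in $X(C)$. The completed residue field at $\xi$ is $\mathcal H(\xi)$. Affinoid domains are strictly affinoid. The absolute Galois group of a field $L$ is $G_L$. Homomorphisms and cocycles of profinite groups are continuous, and $F_\kappa$ is the free profinite group on a set of cardinality $\kappa$ converging to $1$.

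## §1. Background on finite and profinite groups

### 1.1. Free factors

**Definition 1.1.** A homomorphism $H\to\Pi$ of profinite groups *makes $H$ a free factor of $\Pi$* if there is a closed subgroup $\Gamma\subset\Pi$ such that $H\star\Gamma\to\Pi$ is an isomorphism.

Fix profinite groups $H_1,\dots,H_n$ and an infinite cardinal $\kappa$.

**Definition 1.2.** A profinite group $\Pi$ with homomorphisms $\iota_i:H_i\to\Pi$ has *property $(E_\kappa)$* if the following holds. Suppose given

- an epimorphism $\beta:G\to A$ of finite groups with kernel $N\ne1$,
- an epimorphism $\alpha:\Pi\to A$,
- homomorphisms $\gamma_i:H_i\to G$ with $\beta\gamma_i=\alpha\iota_i$.

Then there are at least $\kappa$ epimorphisms $\gamma:\Pi\to G$ such that $\beta\gamma=\alpha$ and each $\gamma\iota_i$ is conjugate to $\gamma_i$ by an element of $N$.

For $n=0$ the next proposition is the criterion of Iwasawa, Mel'nikov and Chatzidakis (cf. [Fried–Jarden], Chapters 24 and 25). We adapt their argument.

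**Proposition 1.3.** *Suppose that $\Pi$ has property $(E_\kappa)$ and has at most $\kappa$ open subgroups. Then there is an isomorphism $H_1\star\cdots\star H_n\star F_\kappa\to\Pi$ whose restriction to each $H_i$ is conjugate to $\iota_i$.*

*Proof.* Put $\Pi'=H_1\star\cdots\star H_n\star F_\kappa$. Property $(E_\kappa)$ with $A=1$ shows that each $\iota_i$ is injective. Hence the $H_i$, and therefore $\Pi'$, have at most $\kappa$ open subgroups.

The group $\Pi'$ also has property $(E_\kappa)$. Indeed, $\alpha$ kills all but finitely many basis elements of $F_\kappa$. Define $\gamma$ to be $\gamma_i$ on $H_i$, and to be any lift of $\alpha$ on these finitely many elements. Map $|N|$ further basis elements onto $N$, and the others to $1$. This gives $\kappa$ distinct epimorphisms.

Call a profinite group *marked* if it is endowed, for each $i$, with a conjugacy class of homomorphisms from $H_i$. A homomorphism is marked if it respects these classes. Call a profinite group *small* if it has fewer than $\kappa$ open subgroups.

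*Claim.* Let $\alpha:\Pi\to A$ and $\beta:G\to A$ be marked epimorphisms, with $A$ small and $N=\ker\beta$ finite. Then $\alpha$ lifts to a marked epimorphism $\Pi\to G$. The same holds for $\Pi'$.

By induction on $|N|$ we may assume that $N$ is a minimal normal subgroup of $G$. As $\beta$ is onto, we can represent the marking of $G$ by maps $\gamma_i$ with $\beta\gamma_i=\alpha\iota_i$. Choose an open normal subgroup $O\subset G$ with $O\cap N=1$. Then
$$G=A\times_{A_0}G_0,\qquad\text{where }G_0=G/O,\quad A_0=G/ON.$$
Property $(E_\kappa)$ gives $\kappa$ solutions $\gamma_0:\Pi\to G_0$ of the induced finite problem. Fewer than $\kappa$ of them factor through $A$, so we can choose one which does not. Then $\gamma_0(\ker\alpha)$ is a non-trivial normal subgroup of $G_0$ contained in $N$, hence equals $N$. Thus $\gamma=(\alpha,\gamma_0)$ is onto $G$, and $\gamma\iota_i$ is $N$-conjugate to $\gamma_i$. This proves the claim.

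List the open normal subgroups of $\Pi$ and $\Pi'$ as $(O_\lambda)_{\lambda<\kappa}$ and $(O'_\lambda)_{\lambda<\kappa}$. We construct decreasing families of closed normal subgroups $J_\lambda\subset\Pi$ and $J'_\lambda\subset\Pi'$, and compatible marked isomorphisms $\Pi'/J'_\lambda\simeq\Pi/J_\lambda$, for $\lambda\le\kappa$. We start from the trivial quotients. Each successor step will have finite index. Consequently $J_\lambda$ is an intersection of at most $|\lambda|$ open normal subgroups, and $\Pi/J_\lambda$ is small for $\lambda<\kappa$.

Given stage $\lambda$, the claim lifts $\Pi'\to\Pi/J_\lambda$ to a marked epimorphism $\Pi'\to\Pi/(J_\lambda\cap O_\lambda)$. Let $J''$ be its kernel, and put $J'_{\lambda+1}=J''\cap O'_\lambda$. The claim then lifts $\Pi\to\Pi'/J''$ to a marked epimorphism $\Pi\to\Pi'/J'_{\lambda+1}$. Let $J_{\lambda+1}$ be its kernel.

At a limit ordinal take intersections. The resulting isomorphism is marked, because the sets of conjugating elements form a projective system of non-empty compact sets. Finally $J_\kappa=1$ and $J'_\kappa=1$. ∎

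### 1.2. Solvable supplements

Let $\beta:G\to A$ be an epimorphism of finite groups with kernel $N$. A *supplement* is a subgroup of $G$ which maps onto $A$. If $A$ is solvable, then every supplement contains a solvable one. Indeed, for a minimal supplement $L$, the group $L\cap N$ lies in the Frattini subgroup of $L$, and so is nilpotent.

**Proposition 1.4.** *Assume that $A$ is solvable, and let $L,L'$ be solvable supplements. There are solvable supplements $L=L_0,L_1,\dots,L_m$ such that $L_m$ is $N$-conjugate to $L'$, and of any two consecutive terms one contains the other.*

The proof climbs through Sylow subgroups of normalisers, a device familiar from Alperin's fusion theorem and from the proof of Webb's conjecture in [Bux].

*Proof.* Consider the equivalence relation on solvable supplements generated by inclusion and $N$-conjugacy. Since conjugation preserves inclusions, it suffices to show that there is only one class. We argue by induction on $|A|$. If $A=1$, every solvable supplement contains the trivial one.

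Otherwise, choose a prime $q$ and a non-trivial normal $q$-subgroup $B\subset A$. Put $G_1=\beta^{-1}(B)$. Call a $q$-subgroup $Q\subset G_1$ *good* if $\beta(Q)=B$ and $N_G(Q)$ is a supplement. For such a $Q$ we have $G_1=NQ$, and hence $N_{G_1}(Q)=N_N(Q)Q$.

(a) *For good $Q$, the solvable supplements contained in $N_G(Q)$ lie in a single class $[Q]$.* Such a supplement $M$ is equivalent to $MQ$. Those containing $Q$ correspond to the solvable supplements for $N_G(Q)/Q\to A/B$. The kernel of this map is the image of $N_N(Q)$, so the induction hypothesis applies and gives (a).

(b) *Every solvable supplement $M$ lies in some $[Q]$.* Let $Q$ be a Sylow $q$-subgroup of $M\cap G_1$. Then $\beta(Q)=B$. The Frattini argument gives $M=(M\cap G_1)N_M(Q)$, so $N_M(Q)$ is a supplement. Thus $Q$ is good and $M\in[Q]$.

(c) *If $Q$ is good and is not a Sylow subgroup of $G_1$, then $[Q]=[Q']$ for some good $Q'\supsetneq Q$.* Let $Q'$ be a Sylow $q$-subgroup of $N_{G_1}(Q)$. It strictly contains $Q$. By the Frattini argument in $N_G(Q)$, the group $N_G(Q)\cap N_G(Q')$ is a supplement. So $Q'$ is good, and a solvable supplement inside this intersection lies in both classes.

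Hence every class is $[Q]$ for a Sylow $q$-subgroup $Q$ of $G_1$. Since $G_1=NQ$, these subgroups are all conjugate under $N$. ∎

**Remark 1.5.** Free factors of free pro-$p$ groups are detected by $H^1$ ([Garuti], Proposition 1.8; [Saïdi], Proposition 1.3). This fails for free profinite groups, even for semi-direct factors.

Let $\Phi$ be the free prosolvable group on $x,y,z$. Let $H$ be the closed subgroup generated by $x,y$, and put $\Pi=\Phi\star F_{\aleph_0}$. As $\Phi$ is projective, $\Pi$ is free by the case $n=0$ of Proposition 1.3. The subgroup $H$ is a semi-direct factor of $\Pi$. Moreover, $H^1(\Pi,M)\to H^1(H,M)$ is onto for every finite $\Pi$-module $M$, because $M\rtimes\Phi$ is prosolvable.

Now take $G=\mathrm{PGL}_2(\mathbb F_7)$ and $N=\mathrm{PSL}_2(\mathbb F_7)$. Choose $\alpha:\Pi\to G/N$ with $\alpha(H)=1$ and $\alpha(z)\ne1$, and map $H$ onto a subgroup $S_4\subset N$. If $H$ were a free factor, its complement would be projective, so this map would extend to a lift of $\alpha$. The image of $\Phi$ would be a solvable supplement containing $S_4$. There is none, since $S_4$ is maximal in $N$ and is its own normaliser in $G$.

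## §2. Liftings of covers over annuli

### 2.1. Covers and fundamental groups

For $\Lambda\subset X(\Omega)$ put $\pi_1(X\setminus\Lambda)=\varprojlim_T\pi_1(X\setminus T)$, where $T$ runs over the finite subsets of $\Lambda$. If $\Lambda\neq\emptyset$, this group has cohomological dimension at most $1$ ([Serre], Proposition 1, and passage to the limit). It is therefore *projective*: a homomorphism from it to a finite group lifts along every epimorphism of finite groups. For $\Lambda=X(\Omega)$ it is $G_E$.

A *cover* of an open set $O\subset X^{\rm an}$ is a finite flat morphism $Y\to O$, with $Y$ normal and possibly disconnected, which satisfies two conditions.

- It is étale outside a finite subset of $X(\Omega)$.
- At a branch point with local parameter $t\in E$, the induced étale $C((t))$-algebra comes from an étale $\Omega((t))$-algebra.

The second condition is automatic if $\operatorname{char}\Omega=0$ or $\Omega=C$. A *$G$-cover* is a cover with an action of the finite group $G$ which makes it a torsor away from the branch points. Covers glue along finite open coverings. We use the following standard facts.

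**(F1)** *Covers of $X^{\rm an}$ are equivalent to finite étale $E$-algebras.* By GAGA, a cover is algebraic over $C$. By Krasner's lemma there is a Galois cover $X'\to X$ over $\Omega$ which splits the given algebras at the branch points. The normalised pull-back to $X'_C$ is étale, so it descends to $\Omega$ ([Grothendieck], Exposé X, Corollaire 1.8). Thus the monodromy factors through the quotient $G_E$ of $G_{C(X)}$.

**(F2)** *Finite étale covers of the germ of an analytic space at a point $\xi$ are equivalent to finite étale $\mathcal H(\xi)$-algebras* ([Berkovich], Theorem 3.4.1).

**(F3)** *Let $Z\ne X^{\rm an}$ be closed, and let $O\supset Z$ be open. Then $O$ contains an affinoid neighbourhood $V$ of $Z$, and finitely many open annuli $\mathcal A_j=\{r_j<|t_j|<1\}$, disjoint from $V$ and from each other, with the following property. For all $s_j\in(r_j,1)$, the set $V\cup\bigcup_j\{|t_j|>s_j\}$ is open and the set $V\cup\bigcup_j\{|t_j|\ge s_j\}$ is compact.* This follows from semistable reduction (cf. [Baker–Payne–Rabinoff], §§3–4). The annuli represent the branches leaving $V$.

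**(F4)** *A cover of an open annulus in $X^{\rm an}$ restricts, over some concentric open subannulus, to an étale cover whose components are open annuli.* By (F2) and Krasner's lemma, near a point of the skeleton the cover is a union of components of the restriction of an algebraic cover of $X_C$. For the latter, there are arbitrarily large skeleta of $X^{\rm an}$ whose inverse images are skeleta ([Amini–Baker–Brugallé–Rabinoff], Theorem A). It suffices to take a subannulus over a small segment of an edge.

**Definition 2.1.1.** Let $Z\subset X^{\rm an}$ be non-empty, closed and connected, and let $S\subset X(\Omega)$. We denote by $\pi_1(Z\setminus S)$ the fundamental group of the Galois category of germs along $Z$ of covers branched only in $S\cap Z$.

A fibre functor is given by a separable closure of the field of germs of meromorphic functions along $Z$. If $\Lambda\cap Z=S\cap Z$, restriction of covers defines a homomorphism $\pi_1(Z\setminus S)\to\pi_1(X\setminus\Lambda)$ up to conjugation. We need three cases.

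(i) If $Z=\{\xi\}$ is a non-rigid point, the group is $G_{\mathcal H(\xi)}$ by (F2). Since $\mathcal H(\xi)$ is the completion of $E$ at $\xi$, this is a decomposition subgroup $D_\xi\subset G_E$.

(ii) If $Z=S=\{x\}$ with $x\in X(\Omega)$, the group is the inertia group $D_x=G_{\Omega((t))}$, because the analytic local ring at $x$ is henselian.

(iii) If $\Omega=\overline K$, $Z=\mathcal U_C$ and $S$ is finite, the group is Saïdi's
$$\pi_1(\mathcal U\setminus S)^{\rm geo}=\pi_1\big(\operatorname{Spec}(\mathcal O(\mathcal U)\otimes_K\overline K)\setminus S\big).$$
Indeed, (F2) at the finitely many boundary points of $Z$ identifies germs of covers along $Z$ with covers of $Z$. Finite étale covers of an affinoid over $\overline K$ and over $C$ are the same, by invariance under completion of henselian rings ([Gabber–Ramero], Proposition 5.4.53). Branched covers reduce to equivariant étale covers by passing to $X'$ as in (F1).

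### 2.2. Liftings

Let $\beta:G\to A$ be an epimorphism of finite groups with kernel $N$, and let $P$ be an $A$-cover of $X$. A *lifting*, or *$G$-lifting*, of $P$ over an open set $O$ is a $G$-cover $Q$ of $O$ together with a $\beta$-equivariant $O$-morphism $Q\to P|_O$. Isomorphisms of liftings must commute with the maps to $P$, so liftings glue.

On any of the fundamental groups above, $P$ corresponds to a homomorphism $\alpha$ to $A$. Isomorphism classes of liftings then correspond to $N$-conjugacy classes of homomorphisms $\gamma$ to $G$ with $\beta\gamma=\alpha$.

**Lemma 2.2.1.** *Assume that $N$ is solvable. Given germs of liftings at two distinct non-rigid points $\xi_1,\xi_2$, there is a lifting over $X$ having these germs, up to isomorphism.*

*Proof.* Write $D_i=D_{\xi_i}$. The data are $\alpha:G_E\to A$ and lifts $\gamma_i:D_i\to G$ of $\alpha|_{D_i}$. We use induction on $|N|$, the case $N=1$ being trivial.

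Let $M\subset N$ be a minimal normal subgroup of $G$. It is an $\mathbb F_q$-vector space for some prime $q$. Apply the induction hypothesis to $G/M\to A$, and lift the solution to $\gamma':G_E\to G$ by projectivity. After conjugating the $\gamma_i$ by elements of $N$, we have $\gamma_i=c_i\cdot\gamma'|_{D_i}$. Here $c_i$ is a cocycle with values in $M$, on which $G_E$ acts through $\gamma'$. Cohomologous cocycles give $M$-conjugate lifts, so it suffices to show that
$$H^1(G_E,M)\to H^1(D_1,M)\times H^1(D_2,M)$$
is onto.

Choose a finite Galois extension $E'/E$ and a surjection of modules $M'=\mathbb F_q[\operatorname{Gal}(E'/E)]^d\to M$. The closed subgroups $D_i\subset G_E$ have cohomological dimension at most $1$, so $H^1(D_i,M')\to H^1(D_i,M)$ is onto. We may thus replace $M$ by $M'$. By Shapiro's lemma, we must show that
$$H^1(E',\mathbb F_q)\to\prod_wH^1(E'_w,\mathbb F_q)$$
is onto, where $w$ runs over the finitely many, pairwise inequivalent, absolute values above $\xi_1$ and $\xi_2$.

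If $q\neq\operatorname{char}\Omega$, use Kummer theory: the $q$-th powers are open in $E_w'^{\times}$. If $q=\operatorname{char}\Omega$, use Artin–Schreier theory: the elements $y^q-y$ form an open subgroup of $E'_w$. In both cases weak approximation gives the surjectivity. ∎

### 2.3. Interpolation inside an annulus

Let $\mathcal A=\{r<|t|<r'\}\subset X^{\rm an}$ be an open annulus, and let $\xi$ be the point of its skeleton with $|t(\xi)|=s$. Suppose that two liftings $Q_1,Q_2$ over $\mathcal A$ are isomorphic on an open neighbourhood $O$ of $\xi$. The sets $\{|t|\geq s\}\cup O$ and $\{|t|<s\}\cup O$ are open, cover $\mathcal A$, and meet in $O$. Gluing gives a lifting which is $Q_1$ on $\{|t|>s\}$ and $Q_2$ on $\{|t|<s\}$. We call this *splicing at $\xi$*.

**Lemma 2.3.1.** *A finite group acting faithfully by $C$-automorphisms on an open annulus is solvable.*

*Proof.* Let $z$ be a coordinate. A subgroup of index at most $2$ fixes both ends. Its elements satisfy $g^*z=c_gz(1+h_g)$, with $c_g\in C$, $|c_g|=1$ and $|h_g|<1$. The reduction of $c_g$ defines a character of this subgroup. Let $g$ lie in its kernel and have order $e$ invertible in the residue field. Then $e^{-1}\sum_i(g^i)^*z$ is a $g$-invariant coordinate, so $g=1$. Hence the kernel is a $p$-group, and is trivial if $p=0$. ∎

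The next proposition is the main step. It makes no assumption on $G$, $A$ or $N$.

**Proposition 2.3.2.** *Let $Q^+$ and $Q^-$ be liftings of $P$ over $\mathcal A$. There are radii $r<s^-<s^+<r'$ and a lifting over $\mathcal A$ which is isomorphic to $Q^+$ on $\{|t|>s^+\}$ and to $Q^-$ on $\{|t|<s^-\}$.*

*Proof.* It suffices to treat a concentric subannulus, since the result can then be extended by $Q^+$ on one side and by $Q^-$ on the other. By (F4) we may therefore assume that $Q^+$ and $Q^-$ are étale and that their components are annuli. Then $P$ is étale over $\mathcal A$.

Choose a component $\mathcal P$ of $P|_{\mathcal A}$, with stabiliser $A'\subset A$. Choose components $\mathcal Q^\pm$ of $Q^\pm$ above $\mathcal P$, with stabilisers $L^\pm\subset G$. The groups $L^\pm$ map onto $A'$, and they are solvable by Lemma 2.3.1. In particular $A'$ is solvable.

Translating $\mathcal Q^-$ by an element of $N$ keeps it above $\mathcal P$ and conjugates $L^-$. So, by Proposition 1.4 applied to $\beta^{-1}(A')\to A'$, we may assume that there is a chain
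$$L^+=L_0,\ L_1,\ \dots,\ L_m=L^-\qquad(m\ge1)$$
of solvable subgroups mapping onto $A'$, in which consecutive terms are nested. Let $M_i$ be the larger of $L_{i-1}$ and $L_i$.

The annulus $\mathcal P/A'$ is open in the analytification of the algebraic curve $P/A'$, and it maps isomorphically to $\mathcal A$. We identify it with $\mathcal A$. Let $X'$ be the component of $P/A'$ containing it, and let $P'$ be the $A'$-cover of $X'$ induced by $P$. Thus $P'|_{\mathcal A}=\mathcal P$. Since $P|_{\mathcal A}=\operatorname{Ind}_{A'}^A\mathcal P$, an $L_i$-lifting or $M_i$-lifting of $P'$ over $\mathcal A$ induces a $G$-lifting of $P$ over $\mathcal A$.

Put $R_0=\mathcal Q^+$ and $R_m=\mathcal Q^-$. For $0<i<m$, let $R_i$ be any $L_i$-lifting of $P'$ over $X'$. It exists because $G_{\Omega(X')}$ is projective. Choose points
$$\xi_1,\ \xi_1',\ \xi_2,\ \xi_2',\ \dots,\ \xi_m,\ \xi_m'$$
on the skeleton of $\mathcal A$, with strictly decreasing values of $|t|$.

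The group $M_i$ is solvable. Lemma 2.2.1, applied on $X'$, gives an $M_i$-lifting $R'_i$ of $P'$ which is isomorphic to $\operatorname{Ind}_{L_{i-1}}^{M_i}R_{i-1}$ near $\xi_i$ and to $\operatorname{Ind}_{L_i}^{M_i}R_i$ near $\xi'_i$. Restrict the liftings
$$R_0,\ R'_1,\ R_1,\ R'_2,\ \dots,\ R'_m,\ R_m$$
to $\mathcal A$ and induce them to $G$. The first becomes $Q^+$ and the last becomes $Q^-$. Consecutive ones are isomorphic near $\xi_1,\xi'_1,\dots,\xi'_m$ respectively. Splicing at these points in turn gives the required lifting. ∎

## §3. Geometric fundamental groups of affinoid curves as free factors

We first extend liftings from an arbitrary proper closed set. We keep the notation $\beta:G\to A$ and $N=\ker\beta$.

**Theorem 3.1.** *Let $Z\neq X^{\rm an}$ be non-empty and closed, let $S\subset Z\cap X(\Omega)$, and let $\Sigma$ surround $Z$. Let $P$ be an $A$-cover of $X$ branched only in $S\cup\Sigma$. Let $Q_0$ be a lifting of $P$ over an open neighbourhood $O$ of $Z$, branched only in $S$.*

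*Then there is a lifting $Q$ over $X$, branched only in $S\cup\Sigma$, which is isomorphic to $Q_0$ near $Z$. Moreover, given any lifting $Q_\infty$ over $X$ branched only in $S\cup\Sigma$, we can take $Q$ isomorphic to $Q_\infty$ outside a compact subset of $O$.*

*Proof.* Since $X^{\rm an}$ is connected, $Z$ is not open, so $\Sigma\neq\emptyset$. Hence some $Q_\infty$ exists, by projectivity. Shrinking $O$, we may assume that $O\setminus Z\subset\overline\Sigma$.

Choose $V$ and the annuli $\mathcal A_j$ as in (F3). On each $\mathcal A_j$ apply Proposition 2.3.2 with $Q^+=Q_0$ and $Q^-=Q_\infty$. Glue the resulting liftings to $Q_0$ on $V\cup\bigcup_j\{|t_j|>s_j^+\}$, and to $Q_\infty$ on the complement of $V\cup\bigcup_j\{|t_j|\geq s_j^-\}$. By (F1) we obtain a lifting $Q$ over $X$. It has all the required properties, except that it may have finitely many branch points in $\bigcup_j\mathcal A_j$ which are not in $\Sigma$. We move these into $\Sigma$ one at a time.

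Let $b$ be such a point, and let $t\in E$ be a local parameter at $b$. The cover $P$ is étale at $b$. Choose a small open disc $D\subset O\setminus Z$ with centre $b$ and coordinate $t$, over which $P$ splits and in which $b$ is the only branch point of $Q$. After choosing a section of $P|_D$, liftings over open subsets of $D$ are the same as $N$-covers.

Let $D'\subset D$ be a closed disc centred at $b$, with boundary point $\xi$. For $a\in D'(C)$, the translation $\tau_a:t\mapsto t-t(a)$ preserves $D$ and fixes $\xi$. Pull the $N$-cover $Q|_D$ back to $D\times D'$ by the first projection, and also by the subtraction map. The two pull-backs have the same fibre at the point $(\xi,b)$, so they are isomorphic near this point by (F2). Hence $\tau_a^*Q\simeq Q$ near $\xi$ for all $a$ sufficiently close to $b$.

Choose such an $a$ in $\Sigma$. As $t(a)\in\Omega$, the pull-back $\tau_a^*Q$ is a cover in the sense of 2.1, and it is branched only at $a$. Since $D'\setminus\{\xi\}$ is open, we can glue $\tau_a^*Q$ on $D'$ to $Q$ outside $D'$, along a neighbourhood of $\xi$. This replaces the branch point $b$ by $a$, and changes nothing outside $D'$. ∎

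**Theorem 3.2.** *Under the assumptions of Theorem B, put $\Pi=\pi_1(X\setminus(S\cup\Sigma))$, $H_i=\pi_1(Z_i\setminus S)$ and $\kappa=|\Sigma|$. Then there is an isomorphism*
$$H_1\star\cdots\star H_n\star F_\kappa\xrightarrow{\ \sim\ }\Pi$$
*whose restriction to each $H_i$ is conjugate to the natural homomorphism $\iota_i$.*

*Proof.* Choose an open set $W\supset Z$ with $W\setminus Z\subset\overline\Sigma$. The set $W\setminus Z$ is non-empty and open, so $\Sigma\cap W$ is infinite.

The group $\Pi$ has at most $\kappa$ open subgroups. In characteristic $0$ this holds because $|S\cup\Sigma|=\kappa$ and each $\pi_1(X\setminus T)$, with $T$ finite, is finitely generated. In positive characteristic it holds because $|E|=\kappa$. By Proposition 1.3, it remains to verify $(E_\kappa)$.

Let $\alpha,\beta,\gamma_i$ be as in Definition 1.2. Then $\alpha$ defines an $A$-cover $P$ of $X$, and the $\gamma_i$ define a germ of a lifting along $Z$. Choose a non-empty finite set $T\subset S\cup\Sigma$ such that $P$ is étale over the affine curve $X^\circ=X\setminus T$.

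*Step 1: local conditions which force surjectivity.* Choose distinct points $x_\nu\in\Sigma\cap W\cap X^\circ$, indexed by $\nu\in N$. The inertia group $D_{x_\nu}$ has cyclic quotients of every order, by Kummer and Artin–Schreier–Witt theory, and it is killed by $\alpha$. An epimorphism $D_{x_\nu}\to\langle\nu\rangle$ therefore defines a germ of a lifting at $x_\nu$. Put
$$Z'=Z\cup\{x_\nu\}_\nu,\qquad S'=S\cup\{x_\nu\}_\nu,\qquad\Sigma'=\Sigma\setminus\{x_\nu\}_\nu .$$
Then $\Sigma'$ surrounds $Z'$, and we have a germ $Q_0$ of a lifting along $Z'$.

Let $\gamma:\Pi\to G$ correspond to any global lifting with this germ. Then $\gamma\iota_i$ is $N$-conjugate to $\gamma_i$. Furthermore, $\gamma(\Pi)\cap N$ meets every conjugacy class of $N$. A finite group is not the union of the conjugates of a proper subgroup, so $N\subset\gamma(\Pi)$. Thus $\gamma$ is onto.

*Step 2: a lifting ramified at a given point.* Let $a\in\Sigma'\cap X^\circ$. Let $R$ be a non-trivial Sylow subgroup of $N$, and $M$ its centre. By the Frattini argument $N_G(R)$ maps onto $A$, so $\alpha$ has a lift $\gamma':\pi_1(X^\circ)\to N_G(R)$. This makes $M$ a locally constant sheaf on $X^\circ$. In the localisation sequence
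$$H^1(X^\circ\setminus\{a\},M)\to\operatorname{Hom}(D_a,M)\to H^2(X^\circ,M),$$
the middle group is non-zero, and the last group vanishes because $X^\circ$ is an affine curve. Multiply $\gamma'$ by a cocycle which is non-trivial on $D_a$. We obtain a lifting $Q_\infty$ over $X$ which is branched only in $T\cup\{a\}$ and is ramified at $a$.

*Step 3: counting.* Apply Theorem 3.1 to $Z',S',\Sigma',Q_0,Q_\infty$, with a neighbourhood $O$ of $Z'$ not containing $a$. By Step 1 we get an epimorphism $\gamma$ as required in $(E_\kappa)$, and it is ramified at $a$. There are $\kappa$ choices for $a$, while each $\gamma$ is ramified at only finitely many points. So there are at least $\kappa$ such epimorphisms. ∎

**Corollary 3.3.** *Theorem A holds. Moreover, the covers of $X_{\overline K}$ which split completely over $\mathcal U$ are classified by a free profinite group of rank $|K|$.*

*Proof.* Apply Theorem 3.2 and 2.1(iii), with $\Omega=\overline K$, $Z=\mathcal U_C$ and $\Sigma=X(\Omega)\setminus Z$. The set $\Sigma$ contains the $\Omega$-points of a disc, so $|\Sigma|=|\Omega|=|K|$. After composing with an inner automorphism, the isomorphism restricts to $\iota$. The quotient by the closed normal subgroup generated by the image of $\iota$ is $F$, which gives the second assertion. ∎

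**Corollary 3.4.** *Let $\xi_1,\dots,\xi_n$ be distinct points of $X^{\rm an}$, each of which is non-rigid or lies in $X(\Omega)$. For a suitable choice of decomposition groups,*
$$G_E=D_{\xi_1}\star\cdots\star D_{\xi_n}\star F_{|\Omega|}.$$
*For every finite étale group scheme $N$ over $E$, commutative or not, the map $H^1(G_E,N)\to\prod_iH^1(D_{\xi_i},N)$ is onto.*

*Proof.* Take $Z_i=\{\xi_i\}$, $S=Z\cap X(\Omega)$ and $\Sigma=X(\Omega)\setminus Z$ in Theorem 3.2. The second assertion holds because cocycles can be prescribed arbitrarily on the factors of a free product. ∎

We now show that $\Sigma$ cannot be small.

**Proposition 3.5.** *Assume $\operatorname{char}\Omega=0$ and $p>0$. Let $U$ be a connected affinoid domain, $S\subset U\cap X(\Omega)$ and $\Sigma\subset X(\Omega)\setminus U$. Suppose that $\Sigma$ misses an open annulus $\mathcal A=\{r<|t|<1\}\subset X^{\rm an}\setminus U$ whose end $|t|\to1$ converges to a point of $U$. Then*
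$$H^1(\pi_1(X\setminus(S\cup\Sigma)),\mathbb Z/p)\to H^1(\pi_1(U\setminus S),\mathbb Z/p)$$
*is not onto.*

*Proof.* For a unit $y$ on an annulus $\{s<|t|<1\}$, let $c(y)$ be the coefficient of $t^{-1}$ in $t\,y'/y$. This is additive in $y$. Since $|t\,y'/y|\le1$ along the skeleton, we have $|c(y)|\le s$.

Increasing $r$, we may assume that there is a rigid point $b\notin U\cup\mathcal A$. Choose $a\in\mathcal A(C)$ with $|t(a)|>\max(r,|p|)$. The group $\operatorname{Pic}^0(X_C)$ is divisible, so there is $f\in C(X)^\times$ with $\operatorname{div}f\equiv a-b \pmod p$. Adjoining $f^{1/p}$ and normalising gives a cover which is étale near $U$.

Suppose that its class lies in the image. Then there is $g\in E^\times$, with $\operatorname{div}g\equiv0\pmod p$ on $\mathcal A$, such that $f/g=v^p$ for a meromorphic function $v$ near $U$. On $\mathcal A$ we can write
$$f/g=(t-t(a))\,w^p\,u,$$
with $w\in C(t)^\times$ and $u$ a unit on $\mathcal A$. For $s>|t(a)|$ close to $1$, the function $v/w$ is a unit on $\{s<|t|<1\}$, and there $c(t-t(a))=t(a)$. Hence
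$$t(a)=p\,c(v/w)-c(u).$$
This gives $|t(a)|\le\max(|p|,r)$, a contradiction. ∎

**Corollary 3.6.** *Theorem C holds.*

*Proof.* If $\Lambda$ is dense, then $\Lambda\setminus U$ surrounds $U$, so (1) implies (2) by Theorem 3.2. Clearly (2) implies (3), and (3) implies (4).

If $\Lambda$ is not dense, it misses an open disc. Let $U$ be a smaller concentric closed disc. Proposition 3.5 applies to the annulus between the two discs. A left inverse on maximal pro-$p$ quotients would make the map in that proposition onto, so (4) fails. ∎

**Proposition 3.7.** *Assume $\operatorname{char}\Omega=p>0$. Let $U$ be a connected affinoid domain, and let $S\subset U\cap X(\Omega)$ and $\Sigma\subset X(\Omega)\setminus U$ be finite. Then the natural homomorphism does not make $H=\pi_1(U\setminus S)$ a free factor of $\Pi=\pi_1(X\setminus(S\cup\Sigma))$.*

*Proof.* Suppose that $\Pi=H\star\Gamma$. The group $H^1(U,\mathbb Z/p)$ is infinite by Artin–Schreier theory, since the canonical reduction of $U$ is an affine curve. The group $H^1(X,\mathbb Z/p)$ is finite. Every character of $H$ extends to a character of $\Pi$ which is trivial on $\Gamma$. Hence there is a character $\chi:\Pi\to\mathbb Z/p$ which is trivial on $\Gamma$ and ramified at some $x\in\Sigma$.

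Choose $f\in E$ with a single pole, at $x$, of order prime to $p$, and scale it so that $|f|<1$ on $U$. Its Artin–Schreier character $\psi$ is trivial on $H$ and ramified at $x$.

Embed $\mathbb Z/p$ in $\mathbb F_\ell^\times$ for a prime $\ell\equiv1\pmod p$. For a character $\theta:\Pi\to\mathbb Z/p$, let $z(\theta)$ be the dimension of the space of $1$-cocycles of $\Pi$ with values in $\mathbb F_\ell(\theta)$. This space is the direct sum of the corresponding spaces for $H$ and $\Gamma$. Therefore
$$z(\chi+\psi)+z(0)=z(\chi)+z(\psi).$$
We have $z(\theta)=1-\dim H^0+\dim H^1$, so the Grothendieck–Ogg–Shafarevich formula gives $z(\theta)=z(0)+\sum_y\operatorname{sw}_y(\theta)$, where $\operatorname{sw}_y$ is the Swan conductor at $y$. It follows that
$$\sum_y\operatorname{sw}_y(\chi+\psi)=\sum_y\big(\operatorname{sw}_y(\chi)+\operatorname{sw}_y(\psi)\big).$$
This is impossible, because $\operatorname{sw}_y(\chi+\psi)\le\max(\operatorname{sw}_y\chi,\operatorname{sw}_y\psi)$ for all $y$, and both conductors are positive at $x$. ∎

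**Remark 3.8.** Fix a connected affinoid $U$ in mixed characteristic, with $S$ finite. Suppose that $\Sigma$ is the set of $\Omega$-points of a finite Boolean combination of affinoid domains, disjoint from $U$. Along each branch leaving $U$, the set $\Sigma$ either misses an annulus or contains all the $\Omega$-points of one. So Theorem 3.2 and Proposition 3.5 show that $\pi_1(U\setminus S)$ is a free factor exactly when $\Sigma$ surrounds $U$. We do not give a criterion for one fixed $U$ and a completely arbitrary $\Sigma$. Nor do we know whether density is necessary in equal characteristic $p$.

**Examples 3.9.** Let $\Omega=\overline{\mathbb Q}$ with a $p$-adic absolute value, and let $X=\mathbb P^1$. Let $\mathbb D$ be the closed unit disc over $\mathbb C_p$, and fix $\varepsilon>0$.

- For $\Sigma=\{a\in\overline{\mathbb Q}:1<|a|<1+\varepsilon\}$ we have $\pi_1(\mathbb P^1\setminus\Sigma)=\pi_1(\mathbb D)\star F_{\aleph_0}$.
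- For $\Sigma=\{a\in\overline{\mathbb Q}:|a|>1+\varepsilon\}$, the map $\pi_1(\mathbb D)\to\pi_1(\mathbb P^1\setminus\Sigma)$ has no left inverse.
- If $\xi$ is the Gauss point, then $G_{\overline{\mathbb Q}(t)}=G_{\mathcal H(\xi)}\star F_{\aleph_0}$.
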